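\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ra}{\rightarrow}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ch}{\mathfrak{h}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\NS}{NS}
\newcommand{\Th}[2]{\theta\genfrac{[}{]}{0pt}{1}{#1}{#2}}

\begin{document}

\title[Hyperelliptic curves of genus 5 on abelian surfaces]
{Hyperelliptic curves of genus 5 on abelian surfaces and their translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bor\'owka and Ortega which identifies
the smooth hyperelliptic genus 5 curves on $(1,4)$ polarised abelian surfaces
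with the non-isotropic \'etale Klein coverings of genus 2 curves. Such a curve
has self-intersection 8 and shares at least 10 points with certain of its
translates, so it coincides with them. This produces the Klein group directly,
on every abelian surface. As a consequence, the uniqueness of the curve up to
translation holds with no generality assumption.
\end{abstract}

\maketitle

\section{Introduction}
A hyperelliptic curve on a complex abelian surface $A$ can be moved so that its
Weierstrass points are among the sixteen points of $A[2]$. For this reason few
such curves are smooth. Their numbers on a general surface were predicted in
\cite[Table 1]{BOPY}, and the curves of genus 4 were constructed in \cite{BS}.
Bor\'owka and Ortega \cite{BO} described those of genus 5, the largest
possible. The aim of this note is to give a simpler proof of their main result
\cite[Theorem 4.12]{BO}, in the following form.
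\vspace{0.2cm}

\textbf{Theorem \ref{thm:main}.} \textit{For a smooth curve $C$ of genus $5$
the following are equivalent:
\begin{itemize}
\item[(a)] $C$ is hyperelliptic and embeds in an abelian surface;
\item[(b)] $C$ is hyperelliptic and embeds in an abelian surface as a divisor
of type $(1,4)$;
\item[(c)] $C$ is a non-isotropic \'etale Klein covering of a genus $2$ curve.
\end{itemize}
Moreover, every embedding as in {\rm(a)} is of type $(1,4)$.}
\vspace{0.2cm}

The difficulty is to find a Klein group acting on a given hyperelliptic curve
$C\subset A$. In \cite{BO} this is done indirectly. The odd theta function of
a $(1,4)$ polarised surface defines a curve $C_A$, which is studied with the
theory of symmetric divisors and with Andreotti--Mayer theory. A degeneration
to a product of elliptic curves shows that, for general $A$, the curve $C$ is a
translate of $C_A$. Hyperelliptic Klein coverings are then built by two
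applications of a criterion of Farkas, and uniqueness identifies them with
$C_A$.

Parts of this picture have been revisited. Honigs and Sarmah \cite{HS} recover
the hyperelliptic involution of the covering by means of symmetric theta
structures, and refer to \cite{BO} for uniqueness. Bor\'owka, Grossi and
Shatsila \cite{BGS} count the hyperelliptic curves of geometric genus $k+3$ on
a very general $(1,2k)$ polarised surface, our case being $k=2$. They start
from the classification of symmetric line bundles by quadratic forms on $A[2]$.

We use none of these tools. We obtain the group first, by intersecting $C$
with its own translates.
\vspace{0.2cm}

\textbf{Theorem \ref{thm:stab}.} \textit{The translations of an abelian surface
that preserve a given smooth hyperelliptic curve of genus $5$ form a Klein
group.}
\vspace{0.2cm}

Counting intersections at 2-torsion points is not new. It is used in
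\cite[Section 3]{BGS} to compare a curve with its image under $-1$, or with
another curve in its linear system. Closest to our argument is Roulleau
\cite[Section 2.5]{Rou}, who takes the Klein invariance from \cite{BO} and
observes that distinct translates of $C$ by $A[2]$ meet in eight 2-torsion
points. Our contribution is to notice that this count \emph{proves} the
invariance. The rest of the proof realises the covering as a preimage under an
isogeny, as in \cite[Section 4.1]{BO}, and counts its 2-torsion points.

Uniqueness \cite[Theorem 3.7]{BO} now becomes an application, valid for every
surface. Let $(A,L_0)$ be $(1,4)$ polarised. The quotient
$B=A/(K(L_0)\cap A[2])$ carries an induced principal polarisation $\Theta$.
\vspace{0.2cm}

\textbf{Theorem \ref{thm:unique}.} \textit{Every smooth hyperelliptic curve in
the N\'eron--Severi class of $L_0$ is a translate of $C_A$. Such curves exist
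if and only if $(B,\Theta)$ is the Jacobian of a smooth curve, which holds for
general $A$. In that case exactly four of them lie in $|L_0|$.}
\vspace{0.2cm}

Section 2 collects the standard facts we need. Theorem \ref{thm:stab} is proved
in Section 3 and Theorem \ref{thm:main} in Section 4. Section 5, on which the
main theorem does not depend, deals with the curve $C_A$.

\section{Preliminaries}
We work over $\CC$ and follow the notation of \cite{BL}. Smooth curves are
projective and connected. A Klein group is a group isomorphic to
$\ZZ_2\times\ZZ_2$.

A smooth curve $C$ of genus $g\geq2$ on an abelian surface $A$ has $C^2=2g-2$
by adjunction. It defines a polarisation of type $(d_1,d_2)$, with
$d_1\mid d_2$ and $d_1d_2=g-1$. Here $d_1$ is the greatest common divisor of
the values of the alternating form $c_1(\cO_A(C))$ on $H_1(A,\ZZ)$.

For $w\in C$ let $\alpha_w\colon C\ra JC$, $x\mapsto x-w$, be the Abel map. If
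$w$ is the origin of $A$, the universal property of the Jacobian factors the
inclusion $C\subset A$ as $F\circ\alpha_w$ for a homomorphism
$F\colon JC\ra A$. We recall two well-known consequences.

\begin{lem}\label{lem:standard}
Let $C\subset A$, $w=0$ and $F$ be as above.
\begin{itemize}
\item[(a)] If $C$ is hyperelliptic and $w$ is a Weierstrass point, then $-1$
restricts to the hyperelliptic involution $\iota$. In particular, $C\cap A[2]$
is the set of the $2g+2$ Weierstrass points.
\item[(b)] If $g=2$, then $F$ is an isomorphism.
\end{itemize}
\end{lem}
\begin{proof}
(a) Since $x+\iota x\sim 2w$, we have $\alpha_w(\iota x)=-\alpha_w(x)$. Now
apply $F$.

(b) The image of $F$ contains $C$, so $F$ is an isogeny, say of degree $n$. As
$F$ is injective on $\alpha_w(C)$, the divisor $F^*C$ is the sum of the $n$
translates of $\alpha_w(C)$ by $\ker F$. Hence $2n=(F^*C)^2=2n^2$ and $n=1$.
\end{proof}

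\subsection{The Weil pairing in genus 2}
Let $H$ be a smooth curve of genus 2 with Weierstrass points $w_1,\ldots,w_6$.
Write $JH=V/\Lambda$ with $\Lambda=H_1(H,\ZZ)$, and let $E$ be the unimodular
alternating form on $\Lambda$ given by the principal polarisation. The Weil
pairing on $JH[2]=\frac12\Lambda/\Lambda$ is the non-degenerate form
$$
e(\lambda/2,\mu/2)=E(\lambda,\mu)\bmod 2 .
$$
We use two classical facts.
\begin{itemize}
\item[(W1)] The \'etale double covering of $H$ defined by a non-zero
$\eta\in JH[2]$ has monodromy $\Lambda\ra\ZZ_2$,
$\lambda\mapsto e(\eta,\lambda/2)$; see \cite[Sections 2.4 and 11.3]{BL}.
\item[(W2)] The non-zero points of $JH[2]$ are the fifteen classes $w_i-w_j$,
indexed by the unordered pairs $\{i,j\}$, and
$e(w_i-w_j,w_k-w_l)=|\{i,j\}\cap\{k,l\}|\bmod 2$; see \cite[Section 5.2]{D}.
\end{itemize}
Let $G\subset JH[2]$ be a Klein subgroup. Its orthogonal $G^\perp$ is again a
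Klein subgroup. We call $G$ \emph{isotropic} if $e$ vanishes on it, that is, if
$G=G^\perp$. Thus $G$ is isotropic exactly when $G^\perp$ is, and (W2) gives
\begin{equation}\label{eq:triple}
G \text{ is non-isotropic}\iff
G^\perp=\langle w_j-w_i,\,w_k-w_i\rangle \text{ for some distinct } i,j,k.
\end{equation}

\section{Translates of a hyperelliptic curve}
The following count is the heart of the paper.

\begin{thm}\label{thm:stab}
Let $C$ be a smooth hyperelliptic curve of genus $5$ on an abelian surface $A$.
Then $K=\{a\in A: C+a=C\}$ is a Klein group.
\end{thm}
\begin{proof}
Translating $C$ does not change $K$, so we may assume that $0$ is a Weierstrass
point. By Lemma \ref{lem:standard}(a), the set $S=A[2]\setminus C$ has
$16-12=4$ elements. Take distinct $s,s'\in S$ and put $a=s+s'$. Translation by
$a$ exchanges $s$ and $s'$, so $|S\cup(S+a)|\leq 6$. All other points of $A[2]$
lie on both $C$ and $C+a$. Hence
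$$
|C\cap(C+a)|\geq 10>8=C^2=C\cdot(C+a).
$$
Both curves are irreducible, so $C+a=C$.

Fixing $s$ and varying $s'$, we find three elements of order 2 in $K$. On the
other hand, $K$ acts freely on $C$, so it is finite and, by the Hurwitz
formula, its order divides $g(C)-1=4$.
\end{proof}

\begin{rem}
The same count gives the known bound $g\leq5$ for a smooth hyperelliptic curve
$C\subset A$ (\cite[Corollary 3.16]{Ros}, \cite[Theorem 2.8]{BO}). Indeed,
$|S|=14-2g$, so $g\leq7$, and for any $a\in A[2]$ the curves $C$ and $C+a$
share at least $16-2|S|=4g-12$ points. If $g\geq 6$, this exceeds $2g-2$. Then
$A[2]$ acts freely on $C$ and $16$ divides $g-1$, which is impossible.
\end{rem}

\section{Klein coverings of genus 2 curves}
We keep the notation of Section 2.1. For a Klein subgroup $G\subset JH[2]$ put
$$
\Lambda_G=\{\lambda\in\Lambda:\lambda/2\in G^\perp\},\qquad A_G=V/\Lambda_G .
$$
The natural isogeny $\pi\colon A_G\ra JH$ has as kernel the Klein group
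$\Lambda/\Lambda_G$. As $G$ varies, $\Lambda_G$ runs through all sublattices of
index 4 in $\Lambda$ that contain $2\Lambda$. Therefore \emph{every isogeny
onto $JH$ whose kernel is a Klein group is of this form.}

\begin{defn}
The \emph{Klein covering} defined by $G$ is the fibre product of the \'etale
double coverings of $H$ defined by two generators of $G$. It is called
\emph{non-isotropic} if $G$ is.
\end{defn}

By (W1), this is the covering with monodromy $\Lambda\ra\Lambda/\Lambda_G$. In
particular it is connected, of degree 4 and of genus 5.

\begin{lem}\label{lem:cover}
Let $w$ be a Weierstrass point of $H$ and let
$C=\pi^{-1}(\alpha_w(H))\subset A_G$. Then:
\begin{itemize}
\item[(a)] $C\ra H$ is the Klein covering defined by $G$;
\item[(b)] $C$ is of type $(1,4)$ if and only if $G$ is non-isotropic;
\item[(c)] $-C=C$ and $|C\cap A_G[2]|=4\cdot|\{j: w_j-w\in G^\perp\}|$.
\end{itemize}
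\end{lem}
\begin{proof}
(a) The Abel map induces the identity $H_1(H,\ZZ)\ra\Lambda$, so the pullback
of $\pi$ to $H$ has monodromy $\Lambda\ra\Lambda/\Lambda_G$.

(b) Since $g(C)=5$, the type is $(1,4)$ or $(2,2)$. The class of $C$ is the
restriction of $E$ to $\Lambda_G$. So the type is $(2,2)$ if and only if $E$
takes only even values on $\Lambda_G$. This means that $G^\perp$, or
equivalently $G$, is isotropic.

(c) By Lemma \ref{lem:standard}(a), the curve $\alpha_w(H)$ is symmetric and
meets $JH[2]$ in the six points $w_j-w$. It remains to note that
$A_G[2]=\frac12\Lambda_G/\Lambda_G=\pi^{-1}(G^\perp)$ and $\deg\pi=4$.
\end{proof}

We can now prove the theorem of Bor\'owka and Ortega.

\begin{thm}\label{thm:main}
For a smooth curve $C$ of genus $5$ the following are equivalent:
\begin{itemize}
\item[(a)] $C$ is hyperelliptic and embeds in an abelian surface;
\item[(b)] $C$ is hyperelliptic and embeds in an abelian surface as a divisor
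of type $(1,4)$;
\item[(c)] $C$ is a non-isotropic \'etale Klein covering of a genus $2$ curve.
\end{itemize}
Moreover, every embedding as in {\rm(a)} is of type $(1,4)$.
\end{thm}
\begin{proof}
Clearly (b) implies (a).

(a)$\Rightarrow$(c). Translate $C\subset A$ so that $0$ is a Weierstrass point.
Let $K$ be the Klein group of Theorem \ref{thm:stab} and
$\pi\colon A\ra A/K$ the quotient map. Then $H=\pi(C)=C/K$ is a smooth curve of
genus 2 and $C=\pi^{-1}(H)$. The curve $H/(-1)$ is dominated by
$C/(-1)=\PP^1$, so $-1$ is the hyperelliptic involution of $H$ and $w=0$ is a
Weierstrass point of $H$.

By Lemma \ref{lem:standard}(b) we have $A/K=JH$, with $H$ embedded by
$\alpha_w$. Hence $A=A_G$ for some $G$, and $C$ is the curve of Lemma
\ref{lem:cover}. Since $|C\cap A[2]|=12$, part (c) of that lemma shows that
$G^\perp$ contains $w_j-w$ for two points $w_j\neq w$. By \eqref{eq:triple},
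$G$ is non-isotropic. By Lemma \ref{lem:cover}(b), the given embedding is of
type $(1,4)$.

(c)$\Rightarrow$(b). Let the covering be defined by $G\subset JH[2]$. Choose
$i,j,k$ as in \eqref{eq:triple} and apply Lemma \ref{lem:cover} with $w=w_i$.
It embeds $C$ in $A_G$ as a divisor of type $(1,4)$, on which $-1$ is an
involution with at least 12 fixed points. If $g'$ is the genus of $C/(-1)$,
the Hurwitz formula gives $8\geq2(2g'-2)+12$. So $g'=0$ and $C$ is
hyperelliptic.
\end{proof}

\section{Uniqueness of the curve $C_A$}
We recall the definition of $C_A$ from \cite[Section 3]{BO}. For $Z$ in the
Siegel space $\ch_2$, the classical theta functions are
$$
\Th{c'}{c''}(v,Z)=\sum_{n\in\ZZ^2}
\exp\bigl(\pi i\,{}^t(n+c')Z(n+c')+2\pi i\,{}^t(n+c')(v+c'')\bigr).
$$
Any $(1,4)$ polarised abelian surface can be written as
$A=\CC^2/(Z\ZZ^2+\diag(1,4)\ZZ^2)$. Let $L_0$ be the polarising line bundle of
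characteristic 0, so that
$K(L_0)=\{a\in A: t_a^*L_0\simeq L_0\}\simeq\ZZ_4\times\ZZ_4$. With
$\omega=(0,\frac14)$, the functions $\Th{j\omega}{0}(\cdot,Z)$, $j\in\ZZ_4$,
form a basis of $H^0(L_0)$ \cite[Remark 8.5.3]{BL}. The substitution
$v\mapsto-v$ replaces $j$ by $-j$, so the odd sections are the multiples of
$$
\theta_A=\Th{3\omega}{0}-\Th{\omega}{0}.
$$
The curve $C_A$ is the zero divisor of $\theta_A$.

Put $\delta=\diag(1,\frac12)$, $Z'=\delta Z\delta$ and $c=(0,\frac12)$. Let
$B=\CC^2/(Z'\ZZ^2+\ZZ^2)$, and let $\Theta\subset B$ be the zero divisor of
$\Th{c}{c}(\cdot,Z')$. It defines a principal polarisation. The next lemma is a
routine rearrangement of the theta series. The isogeny in it is that of
\cite[Section 4.1]{BO}; see also \cite{BLvS}.

\begin{lem}\label{lem:theta}
The matrix $\delta$ induces an isogeny $p\colon A\ra B$ with kernel
$K(L_0)\cap A[2]$, and $C_A=p^*\Theta$.
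\end{lem}
\begin{proof}
The lattice of $A$ is mapped by $\delta$ onto
$Z'(\ZZ\oplus2\ZZ)+(\ZZ\oplus2\ZZ)$, so $p$ is an isogeny whose kernel is a
Klein group. Writing $m=\delta(n+c)=(n_1,\frac{n_2}{2}+\frac14)$, we have
$$
\Th{c}{c}(\delta v,Z')=\sum_{n\in\ZZ^2} i\,(-1)^{n_2}
\exp\bigl(\pi i\,{}^tmZm+2\pi i\,{}^tmv\bigr)=-i\,\theta_A(v),
$$
because $m$ runs through $\ZZ^2+\omega$ for even $n_2$ and through
$\ZZ^2+3\omega$ for odd $n_2$. Thus $C_A=p^*\Theta$. In particular $\ker p$
preserves $C_A$, so it lies in $K(L_0)\cap A[2]$. Both groups have order 4.
\end{proof}

Recall that a principally polarised abelian surface is either the Jacobian of a
smooth curve $H$, with theta divisor a translate of $\alpha_w(H)$, or a
polarised product of two elliptic curves, with singular theta divisor
\cite[Corollary 11.8.2]{BL}. The products form a proper closed analytic subset
of $\ch_2$.

\begin{thm}\label{thm:unique}
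Let $(A,L_0)$ be any $(1,4)$ polarised abelian surface. Every smooth
hyperelliptic curve in the N\'eron--Severi class of $L_0$ is a translate of
$C_A$. Such curves exist if and only if $(B,\Theta)$ is the Jacobian of a
smooth curve, which holds for general $A$. In that case exactly four of them
lie in $|L_0|$, namely the translates of $C_A$ by $K(L_0)$.
\end{thm}
\begin{proof}
Let $C$ be such a curve. It has genus 5, and the Klein group of Theorem
\ref{thm:stab} lies in $K(L_0)\cap A[2]=\ker p$, hence equals it. So $C=p^*H$
for a smooth curve $H\subset B$. The map $p^*\colon\NS(B)\ra\NS(A)$ is
injective, so $H$ and $\Theta$ define the same principal polarisation.
Therefore $H$ is a translate of $\Theta$ and, by Lemma \ref{lem:theta}, $C$ is
a translate of $C_A$. Moreover $\Theta$ is smooth, so $(B,\Theta)$ is a
Jacobian.

Conversely, let $(B,\Theta)$ be the Jacobian of a smooth curve $H$. This is the
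case for general $A$, since $Z\mapsto Z'$ is an automorphism of $\ch_2$. Then
$A=A_G$ for some $G$, and $C_A$ is a translate of the curve of Lemma
\ref{lem:cover}. Its type is $(1,4)$, so $G$ is non-isotropic, and $C_A$ is
smooth and hyperelliptic by Theorem \ref{thm:main}. Finally, $C_A+a\in|L_0|$ if
and only if $a\in K(L_0)$, and by Theorem \ref{thm:stab} this gives $16/4=4$
distinct curves.
\end{proof}

\begin{rem}
If $\NS(A)$ is generated by $L_0$, as it is for very general $A$, then
$C^2=8$ forces every smooth genus 5 curve $C\subset A$ into the class of $L_0$.
The translates of $C_A$ are then the only smooth hyperelliptic curves of
genus 5 on $A$.
\end{rem}

\begin{thebibliography}{BOPY}

\bibitem[BL]{BL} Ch. Birkenhake, H. Lange, \emph{Complex abelian varieties},
2nd ed., Grundlehren Math. Wiss. 302, Springer, 2004.

\bibitem[BLvS]{BLvS} Ch. Birkenhake, H. Lange, D. van Straten, \emph{Abelian
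surfaces of type $(1,4)$}, Math. Ann. 285 (1989), 625--646.

\bibitem[BGS]{BGS} P. Bor\'owka, P. Grossi, A. Shatsila, \emph{Hyperelliptic
curves on $(1,d)$ abelian surfaces for $d\leq15$}, arXiv:2610.40989.

\bibitem[BO]{BO} P. Bor\'owka, A. Ortega, \emph{Hyperelliptic curves on $(1,4)$
polarised abelian surfaces}, arXiv:1708.01270.

\bibitem[BS]{BS} P. Bor\'owka, G. K. Sankaran, \emph{Hyperelliptic genus 4
curves on abelian surfaces}, Proc. Amer. Math. Soc. 145 (2017), 5023--5034.

\bibitem[BOPY]{BOPY} J. Bryan, G. Oberdieck, R. Pandharipande, Q. Yin,
\emph{Curve counting on abelian surfaces and threefolds}, arXiv:1506.00841.

\bibitem[D]{D} I. Dolgachev, \emph{Classical algebraic geometry: a modern
view}, Cambridge University Press, 2012.

\bibitem[HS]{HS} K. Honigs, P. P. Sarmah, \emph{Involutions of curves in
abelian surfaces and their Jacobians}, arXiv:2504.06502.

\bibitem[Ros]{Ros} S. Rose, \emph{Counting hyperelliptic curves on abelian
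surfaces with quasi-modular forms}, arXiv:1202.2094.

\bibitem[Rou]{Rou} X. Roulleau, \emph{Curves with low Harbourne constants on
Kummer and abelian surfaces}, arXiv:1711.06449.

\end{thebibliography}

\end{document}
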